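\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\End}{\operatorname{End}}
\allowdisplaybreaks

\title{Braid-like relations for spin intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the relations between the nonclassical $\iota$-divided powers acting on three copies of the spin representation of $U_q(\so_{2n+1})$. We deduce that a conjecture of Bodish, Elias and Rose, known for $n\leq 3$, fails for every $n\geq 4$. We list all the cases in which the conjectured relation exists and prove a corrected statement for all $n$.
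\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Jones \cite{Jones}, many quantum link invariants have been computed from a relation on three strands. Such a relation trades a word in which the last generator occurs twice for words in which it occurs at most once, and the last strand can then be closed. The basic example is the relation $e_2e_1e_2=e_2$ in the Temperley--Lieb algebra. For exterior powers in type $A$, the same purpose is served by the graphical calculus of Murakami--Ohtsuki--Yamada \cite{MOY}.

\medskip

In type $B$, the smallest building block is the spin representation $S$ of $U_q(\so_{2n+1})$. Wenzl \cite{Wenzl} showed that the endomorphism algebras of its tensor powers are quotients of the nonstandard orthogonal quantum algebras of Gavrilik--Klimyk \cite{GK}. Bodish--Elias--Rose \cite{BER1} introduced a basis $X^{(0)},\dots,X^{(n)}$ of the endomorphisms of $S\otimes S$, the nonclassical $\iota$-divided powers. This basis underlies their spin link homology. They proved that this homology categorifies the spin-colored link polynomial for $n\leq 3$, and for larger $n$ under some technical conjectures.

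\medskip

Write $X_i^{(k)}$ for $X^{(k)}$ acting on the factors $i$ and $i+1$ of a tensor power of $S$. Conjecture~4.40 of \cite{BER1}, restated as Conjecture~1.19 in the recent paper \cite{BER2}, predicts the shape of the relations on three strands. It asserts that for all $1\leq a,b,c\leq n$, there are $\xi\in\CC(q)$ and $1\leq a',b',c'\leq n$ such that
\begin{equation}\label{eq:conj}
X_i^{(a)}X_{i\pm1}^{(b)}X_i^{(c)}=\xi\, X_{i\pm1}^{(a')}X_i^{(b')}X_{i\pm1}^{(c')}+\mathrm{LOT},
\end{equation}
where the lower order terms $\mathrm{LOT}$ form a linear combination of products $X_i^{(k)}X_{i\pm1}^{(\ell)}$ and $X_{i\pm1}^{(\ell)}X_i^{(k)}$. The cases $n=1,2,3$ are established in \cite[Proposition~4.41]{BER1}.

\medskip

In this paper, we settle this conjecture: it is false for every $n\geq4$. The first counterexample is
\begin{equation}\label{eq:counter}
X_1^{(2)}X_2^{(2)}X_1^{(2)}=-(q^2+q^{-2})X_2^{(1)}X_1^{(4)}X_2^{(1)}-(q+q^{-1})X_2^{(1)}X_1^{(3)}X_2^{(1)}+\mathrm{LOT}.
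\end{equation}
The first term on the right vanishes when $n\leq 3$. For $n\geq 4$, the two terms cannot be replaced by a single one. More precisely, we determine for each $n$ all the triples $(a,b,c)$ for which \eqref{eq:conj} can be achieved (Theorem~\ref{thm:classification}). There are only $O(n^2)$ of them.

\medskip

The proof rests on a straightening formula for triple products (Theorem~\ref{thm:straightening}). Its coefficients are Laurent polynomials with integer coefficients. They do not depend on $n$, which confirms an observation made in \cite{BER2}, and we determine exactly which of them vanish. The formula also shows that \eqref{eq:conj} becomes true for all $n$, even over $\ZZ[q,q^{-1}]$, once several triple products are allowed on the right-hand side. This is enough to close strands one after another. All our statements concern intertwiners, and we do not address their categorification.

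\medskip

The model for our basis and our formula is Lusztig's description of the canonical basis of the positive part of $U_q(\sll_3)$ \cite{Lusztig}, which reappears here in the leading terms. Higher order Serre relations for the classical $\iota$-divided powers, a different family of polynomials, were obtained by Chen--Lu--Wang \cite{CLW}. The only external results we use are recalled in the appendix.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:identities} collects identities on quantum integers and on the polynomials defining the divided powers.
\item Section~\ref{sec:products} constructs a basis of the algebra of intertwiners on three strands.
\item Section~\ref{sec:straightening} proves the straightening formula and describes its support.
\item Section~\ref{sec:relations} decides when \eqref{eq:conj} holds and proves the corrected statement.
\item Appendix~\ref{sec:spin} recalls the representation theory and compares our notation with that of \cite{BER1}.
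\end{itemize}

\section{Preliminary identities}\label{sec:identities}

Throughout the paper, $q$ is an indeterminate, $p=-q^2$ and $\epsilon=q+q^{-1}$. Quantum integers are taken in the variable $p$.

\begin{dfn}
For an integer $j$ and an invertible variable $w$, set
\[
[j]=\frac{p^j-p^{-j}}{p-p^{-1}},\qquad
\theta(w)=\frac{qw-q^{-1}w^{-1}}{q^2-q^{-2}}\qquad\text{and}\qquad\theta_j=\theta(p^j).
\]
For $k\geq 0$, define the polynomial
\[
P_k(x)=\prod_{j=0}^{k-1}\frac{x-\theta_j}{[j+1]}.
\]
For $k<0$, set $P_k=0$.
\end{dfn}

Note that $\theta_0=\epsilon^{-1}$ and that, for $k\geq 0$,
\begin{equation}\label{eq:P}
(x-\theta_k)P_k(x)=[k+1]P_{k+1}(x).
\end{equation}

\begin{lem}\label{lem:theta}
For all integers $j$, $d$ and $r$, one has $\theta_{-1-j}=\theta_j$ and
\begin{align}
\theta_j-\theta_{j+1}&=\epsilon[j+1],\label{eq:t1}\\
[r]\theta_{d-1}-[r-1]\theta_d&=\theta_{d-r},\label{eq:t2}\\
[r][d]-[r-1][d+1]&=[d-r+1],\label{eq:t3}\\
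[d-r+1]\theta_{r-1}-[d+1]\theta_0&=-[r]\theta_{d-r+1},\label{eq:t4}\\
\theta_{d-r}\theta_{r-1}-\theta_0\theta_d&=[r][d-r+1].\label{eq:t5}
\end{align}
\end{lem}

\begin{proof}
The symmetry follows from $qp^{-1}=-q^{-1}$, and \eqref{eq:t1} follows from $q^{\pm1}(1-p^{\pm1})=-\epsilon p^{\pm1}$. If $(f_j)_{j\in\ZZ}$ is a linear combination of the sequences $(p^j)$ and $(p^{-j})$, then
\[
[j-k]f_i+[k-i]f_j+[i-j]f_k=0.
\]
Take $(i,j,k)=(d-r,d,d-1)$ with $f_j=\theta_j$ and with $f_j=[j+1]$ to get \eqref{eq:t2} and \eqref{eq:t3}. Take $(i,j,k)=(r-1,-1,r-d-2)$ with $f_j=\theta_j$ and use the symmetry to get \eqref{eq:t4}. Finally, \eqref{eq:t5} follows from
\[
-(p-p^{-1})^2\theta_i\theta_j=p^{i+j+1}+p^{-i-j-1}+p^{i-j}+p^{j-i}.\qedhere
\]
\end{proof}

The next lemma uses the parametrization of a conic which is familiar from the theory of Askey--Wilson polynomials.

\begin{lem}\label{lem:conic}
Let $Q=x^2+y^2-[2]xy-1$. For $r\geq1$, the following congruence holds in $\CC(q)[x,y]$:
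\[
[r]P_r(y)\equiv P_{r-1}(x)\bigl([r]y-[r-1]x-\theta_0\bigr)\pmod Q.
\]
\end{lem}

\begin{proof}
One has $Q=(y-px)(y-p^{-1}x)-1$. The substitution $x=\theta(w)$, $y=\theta(pw)$ sends $y-p^{-1}x$ to $-qw$ and $y-px$ to $-q^{-1}w^{-1}$. Hence it identifies $\CC(q)[x,y]/(Q)$ with $\CC(q)[w,w^{-1}]$. It sends $[r]y-[r-1]x$ to $\theta(p^rw)$.

Set $\eta=q/(q^2-q^{-2})$. Then $\theta(w)-\theta_j=\eta w^{-1}(w-p^j)(w-p^{-j-1})$, so that
\[
[1]\cdots[r]\,P_r(\theta(w))=\eta^rw^{-r}\prod_{j=-r}^{r-1}(w-p^j).
\]
It follows that
\[
\frac{[r]P_r(\theta(pw))}{P_{r-1}(\theta(w))}=\eta p^rw^{-1}(w-p^{-r})(w-p^{-r-1})=\theta(p^rw)-\theta_0.\qedhere
\]
\end{proof}

\section{Products of divided powers}\label{sec:products}

This section provides a basis of the algebra
\[
A_n=\End_{U_q(\so_{2n+1})}(S^{\otimes3}).
\]
The computations take place in an algebra which does not depend on $n$.

\begin{dfn}[\cite{GK}]\label{dfn:U}
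Let $U$ be the $\CC(q)$-algebra generated by $H$ and $K$ subject to the relations
\begin{equation}\label{eq:GK}
H^2K-[2]HKH+KH^2=K\qquad\text{and}\qquad K^2H-[2]KHK+HK^2=H.
\end{equation}
The \emph{swap} is the automorphism of $U$ which exchanges $H$ and $K$. The \emph{reversal} is the anti-automorphism which fixes $H$ and $K$.
\end{dfn}

\begin{notation}
In $U$, write $X^{(k)}=P_k(H)$ and $Y^{(k)}=P_k(K)$, and set
\[
T(a,b,c)=X^{(a)}Y^{(b)}X^{(c)}\qquad\text{and}\qquad T'(a,b,c)=Y^{(a)}X^{(b)}Y^{(c)}.
\]
These elements vanish when one of the arguments is negative.
\end{notation}

By Theorem~\ref{thm:wenzl} and Remark~\ref{rmk:dictionary}, there is a surjective algebra map $U\to A_n$ which sends $X^{(k)}$ to $X_1^{(k)}$ and $Y^{(k)}$ to $X_2^{(k)}$. It kills both elements when $k>n$. We use the same symbols for elements of $U$ and for their images.

\begin{lem}\label{lem:five}
For all $r,d,s\geq0$, the following identity holds in $U$:
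\begin{align*}
(H-\theta_{d-r})\,T'(r,d,s)={}&[d-r+1]\bigl(T'(r,d+1,s)+T'(r-1,d,s)\bigr)\\
&+[s+1]\,T'(r-1,d+1,s+1)\\
&+(\theta_s-\theta_{d-r+1})\,T'(r-1,d+1,s).
\end{align*}
\end{lem}

\begin{proof}
For $r=0$ this is \eqref{eq:P}. Suppose that $r\geq1$. Let $x$ and $y$ act on $U$ by left and right multiplication by $K$. The second relation in \eqref{eq:GK} says that $Q$ annihilates $H$. Hence Lemma~\ref{lem:conic} gives
\begin{equation}\label{eq:move}
[r]HY^{(r)}=Y^{(r-1)}\bigl([r]HK-[r-1]KH-\theta_0H\bigr).
\end{equation}
Replace $r$ by $d+1$, and apply the swap and the reversal:
\[
[d+1]X^{(d+1)}K=[d+1]HKX^{(d)}-K\bigl([d]H+\theta_0\bigr)X^{(d)}.
\]
The case $r=d+1$ of \eqref{eq:t2} reads $[d]\theta_d+\theta_0=[d+1]\theta_{d-1}$. Together with \eqref{eq:P}, this yields
\[
HKX^{(d)}=X^{(d+1)}K+[d]KX^{(d+1)}+\theta_{d-1}KX^{(d)}.
\]
Using \eqref{eq:P}, \eqref{eq:t2} and \eqref{eq:t3}, one obtains
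\begin{align*}
&\bigl([r]HK-[r-1]KH-\theta_0H\bigr)X^{(d)}\\
&\qquad=[r]X^{(d+1)}K+\bigl([d-r+1]K-[d+1]\theta_0\bigr)X^{(d+1)}+\bigl(\theta_{d-r}K-\theta_0\theta_d\bigr)X^{(d)}.
\end{align*}
Multiply this on the left by $Y^{(r-1)}/[r]$ and use $Y^{(r-1)}K=[r]Y^{(r)}+\theta_{r-1}Y^{(r-1)}$. By \eqref{eq:move}, \eqref{eq:t4} and \eqref{eq:t5}, the result is
\begin{align*}
HY^{(r)}X^{(d)}={}&Y^{(r-1)}X^{(d+1)}(K-\theta_{d-r+1})+[d-r+1]Y^{(r)}X^{(d+1)}\\
&+\theta_{d-r}Y^{(r)}X^{(d)}+[d-r+1]Y^{(r-1)}X^{(d)}.
\end{align*}
It remains to multiply on the right by $Y^{(s)}$ and to use \eqref{eq:P} once more.
\end{proof}

\begin{lem}\label{lem:exchange}
For all $a,c\geq0$, one has $T(a,a+c,c)=T'(c,a+c,a)$.
\end{lem}

\begin{proof}
We argue by induction on $m=a+c$. For $0\leq a\leq m$, set
\[
\Delta_a=T(a,m,m-a)-T'(m-a,m,a).
\]
Clearly $\Delta_0=\Delta_m=0$. Let $1\leq a\leq m-1$, $c=m-a$ and $Z=T'(c,m-1,a)$. We compute $(H-\theta_{a-1})Z$ in two ways. First, Lemma~\ref{lem:five} gives
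\[
(H-\theta_{a-1})Z=[a]\bigl(T'(c,m,a)+T'(c-1,m-1,a)\bigr)+[a+1]T'(c-1,m,a+1).
\]
Second, \eqref{eq:P} and the induction hypothesis give
\[
[c]Z=(K-\theta_{c-1})T'(c-1,m-1,a)=(K-\theta_{c-1})T(a,m-1,c-1).
\]
By the swap of Lemma~\ref{lem:five} and by \eqref{eq:t1}, this means that
\[
Z=T(a,m,c-1)+T(a-1,m-1,c-1)+T(a-1,m,c)+\epsilon\,T(a-1,m,c-1).
\]
Now $(H-\theta_{a-1})X^{(a-1)}=[a]X^{(a)}$ and $(H-\theta_{a-1})X^{(a)}=[a+1]X^{(a+1)}-\epsilon[a]X^{(a)}$. The two terms containing $\epsilon$ cancel, and
\[
(H-\theta_{a-1})Z=[a]\bigl(T(a,m,c)+T(a,m-1,c-1)\bigr)+[a+1]T(a+1,m,c-1).
\]
Comparing the two results and using the induction hypothesis again, we get $[a]\Delta_a+[a+1]\Delta_{a+1}=0$. Since $\Delta_m=0$, all the $\Delta_a$ vanish.
\end{proof}

\begin{prop}\label{prop:basis}
The elements
\begin{equation}\label{eq:basis}
T'(r,d,s)\quad(r,s\geq0,\ r+s\leq d)\qquad\text{and}\qquad T(r,d,s)\quad(r,s\geq 0,\ r+s<d)
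\end{equation}
form a basis of $U$. Those with $d>n$ vanish in $A_n$, and those with $d\leq n$ form a basis of $A_n$.
\end{prop}

\begin{proof}
Let $W$ be the span of these elements. It contains $1$. By Lemma~\ref{lem:exchange}, it also contains $T(r,d,s)$ when $r+s=d$, so it is stable under the swap. It is stable under left multiplication by $H$: use Lemma~\ref{lem:five} for the first family and \eqref{eq:P} for the second. Thus it is stable under left multiplication by $K$ as well, and $W=U$.

For each $d\geq 0$, the list \eqref{eq:basis} has $(d+1)^2$ entries with middle index $d$. They vanish in $A_n$ if $d>n$. The remaining ones span $A_n$, and their number is $\dim A_n$ by Lemma~\ref{lem:dimension}. Hence they form a basis of $A_n$. As $n$ is arbitrary, the whole list is linearly independent in $U$.
\end{proof}

\begin{rmk}\label{rmk:swap}
The kernel of $U\to A_n$ is spanned by the elements \eqref{eq:basis} with $d>n$. In particular, the swap induces an automorphism of $A_n$.
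\end{rmk}

\section{The straightening formula}\label{sec:straightening}

If $b\geq a+c$, the product $T(a,b,c)$ belongs to the basis \eqref{eq:basis}. In this section we expand it when $b\leq a+c$.

\begin{dfn}\label{dfn:C}
For integers $\alpha,\beta,\gamma,\delta$ with $\beta\leq\alpha+\gamma$, define $C(\alpha,\beta,\gamma;\delta)\in\ZZ[q,q^{-1}]$ by induction on $\alpha+\gamma$ as follows.
\begin{enumerate}
\item If one of the four integers is negative, it is $0$.
\item Otherwise, if $\alpha=0$ or $\beta=\alpha+\gamma$, it is $1$ when $\alpha=\beta=0$ and $\delta=\gamma$, and it is $0$ in all other cases.
\item Otherwise,
\begin{equation}\label{eq:rec}
\begin{aligned}
p^\alpha C(\alpha,\beta,\gamma;\delta)={}&q(p^{\alpha-1}-p^\delta)\,C(\alpha-1,\beta,\gamma;\delta)\\
&+p^\delta\, C(\alpha-1,\beta,\gamma;\delta-1)\\
&+p^\delta\, C(\alpha-1,\beta-1,\gamma-1;\delta-1)\\
&+C(\alpha,\beta,\gamma-1;\delta-1)\\
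&+q(p^{\delta-1}-1)\,C(\alpha-1,\beta-1,\gamma-1;\delta-2).
\end{aligned}
\end{equation}
\end{enumerate}
In the last case $\beta<\alpha+\gamma$, so the five values on the right-hand side are defined.
\end{dfn}

\begin{thm}\label{thm:straightening}
Let $a,b,c\geq0$ with $b\leq a+c$. In $U$, and hence in every $A_n$, one has
\begin{equation}\label{eq:straightening}
T(a,b,c)=\sum_{\substack{r,s\geq0\\ d\geq r+s}}C(a-s,\,b-r-s,\,c-r;\,d-r-s)\;T'(r,d,s).
\end{equation}
The coefficient indexed by $(r,d,s)$ is non-zero if and only if
\begin{equation}\label{eq:support}
r\geq b-a,\qquad s\geq b-c,\qquad r+s\leq b,\qquad \max(a+r,c+s)\leq d\leq a+c.
\end{equation}
\end{thm}

The proof takes three lemmas. The first one shows that the coefficients depend only on the four differences appearing in \eqref{eq:straightening}.

\begin{notation}
Let $V\subset U$ be the span of the basis elements $T'(r,d,s)$ with $r+s\leq d$. For $\beta\leq\alpha+\gamma$, let $\widetilde C(\alpha,\beta,\gamma;\delta)$ be the coefficient of $X^{(\delta)}=T'(0,\delta,0)$ in the expansion of $T(\alpha,\beta,\gamma)$ in the basis \eqref{eq:basis}. It is understood to be $0$ if one of the four integers is negative.
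\end{notation}

\begin{lem}\label{lem:stability}
If $b\leq a+c$, then $T(a,b,c)$ lies in $V$, and \eqref{eq:straightening} holds with $\widetilde C$ in place of $C$. Moreover $\widetilde C(\alpha,\beta,\gamma;\delta)=\widetilde C(\gamma,\beta,\alpha;\delta)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:five}, the space $V$ is stable under left multiplication by $H$. Set $k=\max(0,b-c)$. Since $k\leq a$, the quotient $f=P_a/P_k$ is a polynomial, and it depends only on $a$ and $b-c$. One has
\begin{equation}\label{eq:factor}
T(a,b,c)=f(H)\,T(k,b,c)=f(H)\,T'\bigl(\min(b,c),\max(b,c),k\bigr).
\end{equation}
The second equality is trivial if $b\leq c$, and is Lemma~\ref{lem:exchange} if $b\geq c$. Hence $T(a,b,c)\in V$.

Define a linear map $\sigma\colon V\to V$ on the basis by $\sigma T'(r,d,s)=T'(r-1,d-1,s)$. The coefficients in Lemma~\ref{lem:five} depend only on $d-r$ and $s$, and no term increases $r$. Thus $\sigma$ commutes with left multiplication by $H$, and \eqref{eq:factor} gives
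\[
\sigma T(a,b,c)=T(a,b-1,c-1).
\]
The reversal preserves $V$. Conjugating $\sigma$ by it, we obtain a map $\tau\colon V\to V$ such that
\[
\tau T'(r,d,s)=T'(r,d-1,s-1)\qquad\text{and}\qquad\tau T(a,b,c)=T(a-1,b-1,c).
\]
For any $v\in V$, the coefficient of $T'(r,d,s)$ in $v$ is the coefficient of $T'(0,d-r-s,0)$ in $\sigma^r\tau^sv$. As $\sigma^r\tau^sT(a,b,c)=T(a-s,b-r-s,c-r)$, this proves the formula. The symmetry of $\widetilde C$ follows by applying the reversal.
\end{proof}

\begin{lem}\label{lem:recursion}
One has $\widetilde C=C$.
\end{lem}

\begin{proof}
We check the three rules of Definition~\ref{dfn:C}. The first holds by convention. The second follows from $T(0,\beta,\gamma)=T'(\beta,\gamma,0)$ and from Lemma~\ref{lem:exchange}.

Let $\alpha\geq1$ and $\beta,\gamma,\delta\geq0$ with $\beta<\alpha+\gamma$. Write $c_0=\widetilde C(\alpha,\beta,\gamma;\delta)$. Let $c_1,\dots,c_5$ be the values of $\widetilde C$ at the five arguments on the right-hand side of \eqref{eq:rec}, in that order. For every $s\geq1$, identity \eqref{eq:P} gives
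\[
[\alpha+s]\,T(\alpha+s,\beta+s,\gamma)=(H-\theta_{\alpha+s-1})\,T(\alpha+s-1,\beta+s,\gamma).
\]
Expand both triple products by Lemma~\ref{lem:stability} and compare the coefficients of $T'(0,\delta+s,s)$. By Lemma~\ref{lem:five}, the only terms $T'(r',d',s')$ of $T(\alpha+s-1,\beta+s,\gamma)$ which can contribute have $(r',d',s')$ equal to one of
\begin{gather*}
(0,\delta+s,s),\qquad(0,\delta+s-1,s),\qquad(1,\delta+s,s),\\
(1,\delta+s-1,s-1),\qquad(1,\delta+s-1,s).
\end{gather*}
Their coefficients are $c_1,\dots,c_5$ respectively. Hence
\[
[\alpha+s]c_0=(\theta_{\delta+s}-\theta_{\alpha+s-1})c_1+[\delta+s](c_2+c_3)+[s]c_4+(\theta_s-\theta_{\delta+s-1})c_5.
\]
The $c_i$ do not depend on $s$. Both sides are therefore combinations of the linearly independent sequences $(p^s)_{s\geq1}$ and $(p^{-s})_{s\geq1}$. Multiply by $p-p^{-1}$, note that
\[
(p-p^{-1})\theta_j=-qp^j+q^{-1}p^{-j},
\]
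and compare the coefficients of $p^s$. This gives \eqref{eq:rec} for $\widetilde C$.
\end{proof}

\begin{lem}\label{lem:degree}
The Laurent polynomial $C(\alpha,\beta,\gamma;\delta)$ is non-zero if and only if
\begin{equation}\label{eq:range}
0\leq\beta\leq\min(\alpha,\gamma)\qquad\text{and}\qquad\max(\alpha,\gamma)\leq\delta\leq\alpha+\gamma.
\end{equation}
In this case, its term of highest degree is $\pm q^D$, where
\[
D=2\alpha\gamma-\beta^2-e^2\qquad\text{and}\qquad e=\alpha+\gamma-\delta.
\]
\end{lem}

\begin{proof}
An induction on $\alpha+\gamma$ using Definition~\ref{dfn:C} shows that $C(\alpha,\beta,\gamma;\delta)\neq0$ implies $0\leq\beta\leq\alpha$ and $\gamma\leq\delta\leq\alpha+\gamma$. By the two previous lemmas, $C$ is symmetric in $\alpha$ and $\gamma$. Hence \eqref{eq:range} is necessary.

Conversely, assume \eqref{eq:range} and argue again by induction on $\alpha+\gamma$. If $\alpha=0$, then $C=1$ and $D=0$. If $\alpha\geq1$, then $\beta\leq\gamma<\alpha+\gamma$, so \eqref{eq:rec} applies. Divide it by $p^\alpha$. By the induction hypothesis, each of the five terms on the right is either zero or has leading coefficient $\pm1$. The degrees in $q$ of the non-zero ones are as follows. Here we use $\delta\geq\alpha$ for the first term, and the fact that the fifth vanishes unless $\delta\geq2$.
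\[
\begin{array}{c|c|c|c}
\text{term}&\text{degree of the scalar}&\text{degree of the value of }C&\text{total}\\ \hline
1&2(\gamma-e)+1&2(\alpha-1)\gamma-\beta^2-(e-1)^2&D\\
2&2(\gamma-e)&2(\alpha-1)\gamma-\beta^2-e^2&D-2e\\
3&2(\gamma-e)&2(\alpha-1)(\gamma-1)-(\beta-1)^2-(e-1)^2&D-2(\alpha-\beta)\\
4&-2\alpha&2\alpha(\gamma-1)-\beta^2-e^2&D-4\alpha\\
5&2(\gamma-e)-1&2(\alpha-1)(\gamma-1)-(\beta-1)^2-e^2&D-2(\alpha-\beta+e)
\end{array}
\]
Applying the criterion \eqref{eq:range} to these terms, we find four cases.
\begin{itemize}
\item If $\beta<\alpha$ and $e>0$, term 1 is non-zero.
\item If $\beta<\alpha$ and $e=0$, term 1 vanishes and term 2 is non-zero.
\item If $\beta=\alpha$ and $e>0$, terms 1 and 2 vanish and term 3 is non-zero.
\item If $\beta=\alpha$ and $e=0$, terms 1, 2 and 3 vanish and term 5 is non-zero.
\end{itemize}
In each case, exactly one term has degree $D$, and all other non-zero terms have smaller degree.
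\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straightening}]
Formula \eqref{eq:straightening} follows from Lemmas~\ref{lem:stability} and~\ref{lem:recursion}. For $(\alpha,\beta,\gamma,\delta)=(a-s,b-r-s,c-r,d-r-s)$, the conditions \eqref{eq:range} become \eqref{eq:support}.
\end{proof}

\begin{rmk}\label{rmk:values}
\begin{enumerate}
\item The recursion gives
\[
C(1,0,1;2)=[2],\quad C(1,0,1;1)=-\epsilon,\quad C(1,1,1;2)=\epsilon,\quad C(1,1,1;1)=1.
\]
For $a=b=c=1$, we recover the ``devil's Serre relation'' of \cite{BER1}:
\[
X^{(1)}Y^{(1)}X^{(1)}=X^{(2)}Y^{(1)}+Y^{(1)}X^{(2)}+\epsilon X^{(2)}+X^{(1)}.
\]
For $a=b=c=2$, the terms with $r,s\geq1$ are $[2]T'(1,4,1)-\epsilon T'(1,3,1)$. This is \eqref{eq:counter}.
\item For $\beta=0$ and $\delta=\alpha+\gamma$, the recursion is Pascal's rule for the quantum binomials in the variable $p$. So the terms of \eqref{eq:straightening} with $r+s=b$ and $d=a+c$ reproduce the corresponding formula in the positive part of $U_p(\sll_3)$.
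\end{enumerate}
\end{rmk}

\section{Braid-like relations}\label{sec:relations}

We now fix $n\geq1$ and return to \eqref{eq:conj}. This relation involves three adjacent tensor factors, so it is an identity in $A_n$. By Remark~\ref{rmk:swap}, the two choices of sign are equivalent.

\begin{dfn}
Let $L_n\subset A_n$ be the span of the products $X^{(k)}Y^{(\ell)}$ and $Y^{(\ell)}X^{(k)}$ for $k,\ell\geq0$. A triple $(a,b,c)\in\{1,\dots,n\}^3$ is \emph{braid-like} if
\[
T(a,b,c)-\xi\,T'(a',b',c')\in L_n
\]
for some $\xi\in\CC(q)$ and some $(a',b',c')\in\{1,\dots,n\}^3$.
\end{dfn}

The conjecture of Bodish--Elias--Rose states that every triple is braid-like.

\begin{thm}\label{thm:classification}
A triple $(a,b,c)\in\{1,\dots,n\}^3$ is braid-like if and only if one of the following conditions holds:
\begin{enumerate}
\item $\min(a,b,c)=1$;
\item $\max(a,b,c)=n$;
\item $b=a+c$;
\item $a=c=n-1$;
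\item $b=2$ and $\max(a,c)=n-1$.
\end{enumerate}
In particular, all triples are braid-like if $n\leq3$, whereas $(2,2,2)$ is not braid-like if $n\geq4$.
\end{thm}

To prove this, we count the terms of \eqref{eq:straightening} which survive in $A_n/L_n$.

\begin{notation}
For $(a,b,c)\in\{1,\dots,n\}^3$ with $b<a+c$, let $\Sigma(a,b,c)$ be the set of triples $(r,d,s)$ satisfying \eqref{eq:support} together with $r,s\geq1$ and $d\leq n$.
\end{notation}

\begin{lem}\label{lem:sigma}
Every $(r,d,s)\in\Sigma(a,b,c)$ satisfies $r+s<d$. The set $\Sigma=\Sigma(a,b,c)$ is empty if and only if $b=1$ or $\max(a,c)=n$. Suppose that it is not empty.
\begin{enumerate}
\item If $a=1$, then $\Sigma=\{(b-1,c+1,1)\}$. If $c=1$, then $\Sigma=\{(1,a+1,b-1)\}$.
\item If $a,c\geq2$, then $\Sigma$ has exactly one element if and only if $b=n$, or $a=c=n-1$, or $b=2$ and $\max(a,c)=n-1$. This element has $d=n$. When $b=n$, it is $(n-a,n,n-c)$.
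\end{enumerate}
\end{lem}

\begin{proof}
If $(r,d,s)\in\Sigma$, then $2d\geq a+c+r+s>b+r+s\geq 2(r+s)$. This proves the first claim. Set
\begin{gather*}
r_0=\max(1,b-a),\qquad s_0=\max(1,b-c),\\
d_0=\max(a+r_0,c+s_0)=\max(a+1,b,c+1),\qquad d_1=\min(n,a+c).
\end{gather*}
The set $\Sigma$ is non-empty if and only if $r_0+s_0\leq b$ and $d_0\leq d_1$. Since
\begin{equation}\label{eq:r0s0}
r_0+s_0=\max(2,\ b+1-a,\ b+1-c,\ 2b-a-c),
\end{equation}
the first condition means $b\geq2$. Since $d_0\leq a+c$, the second means $\max(a,c)<n$.

Suppose that both conditions hold. If $a=1$, then $b\leq c$, so $r_0=b-1$, $s_0=1$ and $d_0=d_1=c+1$. This and the symmetric case $c=1$ give (1).

Let $a,c\geq2$. The set $\Sigma$ has one element if and only if $d_0=d_1$ and it contains neither $(r_0+1,d_1,s_0)$ nor $(r_0,d_1,s_0+1)$. As $d_0<a+c$, the equality $d_0=d_1$ means $d_0=n$. When it holds, both triples are excluded if and only if $r_0+s_0=b$ or $a+r_0=c+s_0=n$. By \eqref{eq:r0s0}, the first alternative means $b=2$, and then $d_0=n$ reads $\max(a,c)=n-1$. The second alternative implies $d_0=n$ and reads
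\[
\max(a+1,b)=\max(c+1,b)=n,
\]
that is, $b=n$ or $a=c=n-1$. In all these cases, the unique element is $(r_0,n,s_0)$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The product $X^{(k)}Y^{(\ell)}$ is the basis element $T'(0,k,\ell)$ if $\ell\leq k$, and the basis element $T(k,\ell,0)$ if $k<\ell$. The reversed products are treated in the same way. So $L_n$ is spanned by the elements \eqref{eq:basis} with $r=0$ or $s=0$. By Proposition~\ref{prop:basis}, those with $r,s\geq1$ and $d\leq n$ give a basis of $A_n/L_n$. We split it into three disjoint families:
\[
\mathcal B'=\{T'(r,d,s)\}_{r+s<d},\qquad
\mathcal B^0=\{T'(r,d,s)\}_{r+s=d},\qquad
\mathcal B=\{T(r,d,s)\}_{r+s<d}.
\]
Consider the class of $T'(a',b',c')$ in $A_n/L_n$, for $1\leq a',b',c'\leq n$. If $b'\geq a'+c'$, it is an element of $\mathcal B'\cup\mathcal B^0$. If $b'<a'+c'$, the swap of Theorem~\ref{thm:straightening} and Lemma~\ref{lem:sigma} show that it is a combination of the elements of $\mathcal B$ indexed by $\Sigma(a',b',c')$, all with non-zero coefficients. There are now three cases.

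If $b=a+c$, the triple $(a,b,c)$ is braid-like by Lemma~\ref{lem:exchange}.

If $b<a+c$, the class of $T(a,b,c)$ is a combination of the elements of $\mathcal B'$ indexed by $\Sigma(a,b,c)$, all with non-zero coefficients. By the description above, it is a multiple of the class of some $T'(a',b',c')$ if and only if $\Sigma(a,b,c)$ has at most one element. By Lemma~\ref{lem:sigma}, this happens exactly when one of the conditions (1), (2), (4) and (5) holds.

If $b>a+c$, the conditions of the theorem reduce to $\min(a,c)=1$ or $b=n$. The class of $T(a,b,c)$ belongs to $\mathcal B$. Hence $(a,b,c)$ is braid-like if and only if
\[
\Sigma(a',b',c')=\{(a,b,c)\}
\]
for some triple with $b'<a'+c'$. By Lemma~\ref{lem:sigma}, this forces $c=1$, $a=1$ or $b=n$. Conversely, in these three cases the same lemma shows that one can take for $(a',b',c')$ the triples
\[
(1,a+1,b-1),\qquad(b-1,c+1,1)\qquad\text{and}\qquad(n-a,n,n-c)
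\]
respectively.

Finally, for $n\leq3$ the only triple satisfying neither (1) nor (2) is $(2,2,2)$ with $n=3$, and it satisfies (4). For $n\geq4$, this triple satisfies none of the five conditions.
\end{proof}

\begin{rmk}
For $n=4$, the triples which are not braid-like are $(2,2,2)$, $(2,3,2)$, $(2,3,3)$ and $(3,3,2)$. In general, each of the five conditions holds for $O(n^2)$ triples, so the proportion of braid-like triples tends to $0$.
\end{rmk}

We end with the corrected form of the conjecture.

\begin{thm}\label{thm:corrected}
For all $a,b,c\geq0$, the element $T(a,b,c)$ of $U$ is a $\ZZ[q,q^{-1}]$-linear combination of elements $T'(a',b',c')$. Consequently, \eqref{eq:conj} holds for all $n$ and all triples if the single triple product on its right-hand side is replaced by a linear combination of such products. The coefficients can be chosen in $\ZZ[q,q^{-1}]$ and independent of $n$.
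\end{thm}

\begin{proof}
If $b\leq a+c$, this is Theorem~\ref{thm:straightening}. For $b>a+c$, we argue by induction on $a+b+2c$. The swap of \eqref{eq:straightening} gives
\[
T'(c,a+c,b-c)=\sum_{r,d,s}C(c-s,\,a+c-r-s,\,b-c-r;\,d-r-s)\;T(r,d,s).
\]
The coefficient of $T(a,b,c)$ is $C(0,0,b-a-c;b-a-c)=1$. By \eqref{eq:support}, every triple with a non-zero coefficient satisfies $s\leq c$, $r+s\leq a+c$ and $d\leq b$. If it differs from $(a,b,c)$, it follows that $r+d+2s<a+b+2c$, and the induction hypothesis applies.

In $A_n$, a product $T'(a',b',c')$ vanishes if one of its indices exceeds $n$, and it lies in $L_n$ if one of them is $0$. This gives the second assertion.
\end{proof}

\begin{cor}
Let $R_m$ be the $\ZZ[q,q^{-1}]$-algebra of endomorphisms of $S^{\otimes m}$ generated by the $X_i^{(k)}$, viewed inside $R_{m+1}$ by tensoring with the identity of $S$. For all $m\geq1$,
\[
R_{m+1}=\sum_{k=0}^nR_m\,X_m^{(k)}\,R_m.
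\]
\end{cor}

\begin{proof}
For $m=1$, use Theorem~\ref{thm:straightening} with $b=0$. For $m\geq2$, it is enough to show that $X_m^{(a)}wX_m^{(c)}$ lies in the right-hand side for all $w\in R_m$. By induction on $m$, we may assume that $w=uX_{m-1}^{(b)}v$ with $u,v\in R_{m-1}$. The elements $u$ and $v$ commute with $X_m^{(a)}$ and $X_m^{(c)}$. It remains to apply the swap of Theorem~\ref{thm:corrected} to $X_m^{(a)}X_{m-1}^{(b)}X_m^{(c)}$.
\end{proof}

\appendix

\section{The spin representation}\label{sec:spin}

We follow the conventions of \cite{BER1} for $U_q(\so_{2n+1})$. Its spin representation $S$ is the irreducible module of highest weight $\varpi_n=\frac12(\varepsilon_1+\dots+\varepsilon_n)$. We need the following case of Wenzl's duality theorem.

\begin{thm}[\cite{Wenzl}, see also \cite{BER1}]\label{thm:wenzl}
There is an intertwiner $h$ of $S\otimes S$ with minimal polynomial $\prod_{j=0}^n(x-\theta_j)$ such that $H=h\otimes\mathrm{Id}_S$ and $K=\mathrm{Id}_S\otimes h$ satisfy \eqref{eq:GK} and generate $A_n$.
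\end{thm}

In particular, $P_k(h)=0$ for $k>n$.

\begin{rmk}\label{rmk:dictionary}
Write $[j]_q=(q^j-q^{-j})/(q-q^{-1})$. In \cite{BER1}, the divided powers of $X=h-1/[2]_q$ are determined by $X^{(0)}=\mathrm{Id}$ and
\[
X^{(k)}X=(-1)^k\pi_{k,k+1}X^{(k)}+(-1)^k\pi_{k+1,k+1}X^{(k+1)},
\]
where $\pi_{k,\ell}=\sum_{i=0}^{k-1}(-1)^i[k+\ell-1-2i]_q$ is the ``devil's product''. One has
\[
(-1)^j[2j]_q=-\epsilon[j]=\theta_j-\theta_{j-1}\qquad\text{and}\qquad(-1)^j[2j+1]_q=[j+1]-[j].
\]
The sums therefore telescope:
\[
(-1)^k\pi_{k,k+1}=\theta_k-\theta_0\qquad\text{and}\qquad(-1)^k\pi_{k+1,k+1}=[k+1].
\]
As $X=h-\theta_0$, the recursion is \eqref{eq:P}, and $X^{(k)}=P_k(h)$. Note also that the existence of a relation \eqref{eq:conj} is unaffected by rescaling the divided powers by non-zero scalars.
\end{rmk}

\begin{lem}\label{lem:dimension}
The dimension of $A_n$ is $\sum_{d=0}^n(d+1)^2$.
\end{lem}

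\begin{proof}
For $0\leq j\leq n$, set $\lambda_j=\varepsilon_1+\dots+\varepsilon_j$. Denote by $V(\lambda)$ the irreducible module of highest weight $\lambda$. Since $S$ is minuscule, $V(\lambda)\otimes S$ is the sum of the modules $V(\lambda+\mu)$, over the weights $\mu$ of $S$ such that $\lambda+\mu$ is dominant. This gives
\[
S\otimes S\cong\bigoplus_{j=0}^nV(\lambda_j)\qquad\text{and}\qquad V(\lambda_j)\otimes S\cong\bigoplus_{i=0}^jV(\lambda_i+\varpi_n).
\]
Hence $V(\lambda_i+\varpi_n)$ has multiplicity $n-i+1$ in $S^{\otimes3}$, and the result follows from Schur's lemma.
\end{proof}

\end{document}
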